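\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{A Determinant Approach to the Algebra Model\\ for Higher Order Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Yan on orthogonal polynomials on the
unit circle: the Hall--Littlewood type formula for the coefficient side of the
higher order sum rules, and the sufficiency half of the Lukic conjecture for one
critical point of any order. The first comes from the logarithm of a determinant
and a partial fraction expansion. The second follows from the first by counting
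orders of vanishing and summing by parts.
\end{abstract}

\section{Introduction}

The theory of orthogonal polynomials on the unit circle (OPUC) attaches to each
infinitely supported probability measure
\[
d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s
\]
on $\partial\D$, with singular part $\mu_s$, a sequence $(\alpha_n)_{n\ge0}$ of
Verblunsky coefficients in the open unit disk $\D$. We follow the conventions of
Simon \cite{OPUC1}. By Szeg\H{o}'s theorem, $\log w$ is integrable exactly when
$\alpha\in l^2$. Higher order sum rules are used to look for similar
descriptions of the condition
\begin{equation}\label{entropy}
\int_0^{2\pi}H(e^{i\theta})\log w(\theta)\frac{d\theta}{2\pi}>-\infty,
\qquad
H(e^{i\theta}):=\prod_{j=1}^K\bigl(1-\cos(\theta-\theta_j)\bigr)^{m_j},
\end{equation}
where the $\theta_j\in[0,2\pi)$ are distinct and the $m_j$ are positive
integers. Simon \cite{OPUC1} conjectured such a description, and Lukic
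\cite{LC1} disproved and revised it. For $K=1$ and $m_1=m$, both versions
predict that \eqref{entropy} is equivalent to
\begin{equation}\label{condition}
(S-e^{-i\theta_1})^m\alpha\in l^2\quad\text{and}\quad\alpha\in l^{2m+2},
\qquad\text{where }(S\alpha)_n:=\alpha_{n+1}.
\end{equation}

Simon and Zlato\v{s} \cite{SZ} settled the case $\sum m_j=2$. Golinskii and
Zlato\v{s} \cite{GZ} treated all weights when $\alpha\in l^4$, and Lukic
\cite{LC2} treated $K=1$ when $(S-e^{-i\theta_1})\alpha\in l^2$. Using the large
deviation method of Gamboa, Nagel and Rouault \cite{GNR}, Breuer, Simon and
Zeitouni \cite{BSZ} obtained a trace criterion for \eqref{entropy}. Yan
\cite{Yan} found a closed formula for the trace in this criterion, and deduced
that \eqref{condition} implies \eqref{entropy} for every $m$. A proof of the
converse, based on Yan's formula, is proposed by Piao \cite{Piao2}; we do not
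address the converse here. The preprint \cite{Piao1} announces the full Lukic
conjecture, but Yan \cite{Yan26} has since given a counterexample with $K=2$.

In this work we prove Yan's formula and his sufficiency theorem, in their
original generality, by a shorter route. It differs from \cite{Yan} in three
places.
\begin{itemize}
\item In \cite{Yan} the traces are found by listing closed paths and
distributing weights among their rotations. We expand the logarithm of a
determinant, and no multiplicities have to be counted.
\item In \cite{Yan} the positive powers, the negative powers and the constant
term are three separate computations, the second with new families of
variables. Here they are three cases of one partial fraction expansion.
\item The sufficiency proof in \cite{Yan} expands iterated divided differences,
and tracks the degree in every variable through a combinatorial scheme of
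colored balls. We need only the total order of vanishing, which can be read off
the formula. Summation by parts takes care of the individual variables.
\end{itemize}
We also prove the two outside results that \cite{Yan} quotes, the trace
criterion and a Gagliardo--Nirenberg inequality. Only textbook facts about OPUC
are assumed.

\subsection{The criterion of Breuer, Simon and Zeitouni}

Let $d:=\sum m_j$ and regard $H(z)=\sum_{|l|\le d}h_lz^l$ as a Laurent
polynomial. Then $h_{-l}=\overline{h_l}$, and $h_0>0$ is the constant called
$Z_H$ in \cite{Yan}. Put $\alpha_{-1}:=-1$ and $\rho_n:=(1-|\alpha_n|^2)^{1/2}$.
The truncated GGT matrix $U_N$ has the following entries, for $0\le r,s<N$:
\[
(U_N)_{rs}:=\begin{cases}
-\alpha_{r-1}\overline{\alpha_s}\,\rho_r\cdots\rho_{s-1}&r\le s,\\
\rho_s&r=s+1,\\
0&r>s+1.
\end{cases}
\]
We apply $V(z):=-h_0^{-1}\sum_{0<|l|\le d}h_lz^l/|l|$ to $U_N$, reading negative
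powers as powers of the adjoint:
\begin{equation}\label{def-V}
\Tr V(U_N):=-\frac1{h_0}\sum_{l=1}^d\frac1l
\Bigl(h_l\Tr U_N^l+h_{-l}\,\overline{\Tr U_N^l}\Bigr).
\end{equation}

\begin{theorem}[Breuer, Simon and Zeitouni \cite{BSZ}]\label{thm-BSZ}
Condition \eqref{entropy} holds if and only if the sequence
$E_N:=\Tr V(U_N)-\sum_{n=0}^{N-1}\log(1-|\alpha_n|^2)$ is bounded above.
\end{theorem}

\subsection{The algebra model}

We recall the model of \cite{Yan}. Let $\widetilde A_{2k}$ be the ring of
Laurent polynomials in $x_1,y_1,\dots,x_k,y_k$, and let $R:=\prod_px_py_p$. We
write $P\equiv Q$ if $P$ and $Q$ have the same image in
$\widetilde A_{2k}/(R-1)$. Given a sequence $\beta$, define a linear map
$\phi_{2k}$ by
\[
[\phi_{2k}(x^iy^j)]_n:=\prod_{p=1}^k\beta_{n+i_p}\overline{\beta_{n+j_p}},
\qquad x^iy^j:=\prod_{p=1}^kx_p^{i_p}y_p^{j_p}.
\]
For finitely supported $\beta:\Z\to\mathbb C$, put
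$\langle P\rangle_\beta:=\sum_{n\in\Z}[\phi_{2k}(P)]_n$. Multiplication by $R$
only shifts $n$, so $P\equiv Q$ implies
$\langle P\rangle_\beta=\langle Q\rangle_\beta$. Let $\alpha^N$ be equal to
$\alpha$ on $[0,N-1]$ and to $0$ on the rest of $\Z$, and write
$\langle P\rangle_N$ for $\langle P\rangle_{\alpha^N}$.

For $1\le k\le d$ and $1\le p\le k$, let
$a_p:=\prod_{s\ge p}y_s\prod_{s>p}x_s$ and $b_p:=\prod_{s\le p}x_sy_s$, and
define
\begin{equation}\label{def-F}
F_k:=\frac{(-1)^{k+1}}{kh_0}\sum_{p,q=1}^k
\frac{H(a_pb_q)}{\prod_{s\ne p}(1-a_s/a_p)\prod_{t\ne q}(b_q/b_t-1)},
\qquad G'_{2k}:=F_k-\frac1k .
\end{equation}
The next statement is the main theorem of the model. Throughout, $O(1)$ is
bounded by a constant that depends only on $H$.

\begin{theorem}[Yan \cite{Yan}]\label{thm-formula}
Each $G'_{2k}$ lies in $\widetilde A_{2k}$. There are polynomials
$G_{2k}\equiv G'_{2k}$, of degree at most $d$ in each variable, such that, with
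$\phi_{2k}$ formed from $\alpha$,
\begin{equation}\label{main}
\Tr V(U_N)=\sum_{k=1}^d\sum_{n=0}^{N-1-d}[\phi_{2k}(G_{2k})]_n+O(1)
=\sum_{k=1}^d\langle G'_{2k}\rangle_N+O(1).
\end{equation}
\end{theorem}

\begin{remark}\label{rem-unique}
The middle expression in \eqref{main} is the splitting into bulk and boundary
terms used in \cite{BSZ,Yan}. Since $\phi_{2k}$ ignores the order of the $x_p$
and of the $y_p$, a splitting can determine $G_{2k}$ only up to permutations of
these variables. After averaging over the permutations, all splittings give
congruent polynomials; see the end of Section \ref{sec-alg}.
\end{remark}

Since $\langle 1/k\rangle_N=\sum_{n<N}|\alpha_n|^{2k}/k$, the constants $-1/k$
cancel the first $d$ Taylor terms of the logarithm in $E_N$. Theorems
\ref{thm-BSZ} and \ref{thm-formula} therefore give the following.

\begin{corollary}[Yan \cite{Yan}]\label{cor}
Condition \eqref{entropy} holds if and only if
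\[
\sup_N\Bigl(\sum_{k=1}^d\langle F_k\rangle_N
+\sum_{n=0}^{N-1}\sum_{k>d}\frac{|\alpha_n|^{2k}}k\Bigr)<\infty .
\]
\end{corollary}

\subsection{Sum rules with one critical point}

The main application of the formula is the following.

\begin{theorem}[Yan \cite{Yan}]\label{thm-gem}
Let $K=1$ and let $m_1=m$ be any positive integer. Then \eqref{condition}
implies \eqref{entropy}.
\end{theorem}

Several ingredients of our proofs are borrowed. From \cite{Yan} we keep the
matrix $T-W$ of Section \ref{sec-vc}, the coordinates $(v,u)$, and the final use
of the H\"older and Gagliardo--Nirenberg inequalities. Those inequalities and
summation by parts are used in this subject in \cite{BSZ} as well. The expansion
of a determinant in traces is a familiar tool for the Ablowitz--Ladik system
\cite{HKV,KOVW}. Identity \eqref{sigma} is classical, and both of its cases are
used in \cite{Yan26} to evaluate \eqref{def-F}. The vanishing of the $F_k$ at
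$(1,\dots,1)$ is implicit in \cite{Yan} and is used, to a lower order, in
\cite{Piao2}. The semicontinuity argument goes back to Killip and Simon
\cite{KS}; for polynomial weights on the circle see Denisov and Kupin \cite{DK}.

Section \ref{sec-vc} proves Theorem \ref{thm-BSZ} and computes $\Tr U_N^l$.
Section \ref{sec-alg} proves Theorem \ref{thm-formula}, and Section
\ref{sec-sum} proves Theorem \ref{thm-gem}.

\section{Proofs for the Verblunsky coefficients part}\label{sec-vc}

Let $\Phi_N$ be the $N$th monic orthogonal polynomial of $\mu$, and let
$w_N(\theta):=\|\Phi_N\|_{L^2(\mu)}^2/|\Phi_N(e^{i\theta})|^2$. We use three
standard facts from \cite[Sections 1.5, 1.7, 2.3 and 4.1]{OPUC1}.
\begin{itemize}
\item[(a)] $\Phi_N(z)=\det(z-U_N)$, its zeros lie in $\D$, and
$\|\Phi_N\|_{L^2(\mu)}^2=\prod_{n=0}^{N-1}\rho_n^2$.
\item[(b)] The probability measures $w_N\,d\theta/2\pi$ converge weakly to $\mu$
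(Bernstein--Szeg\H{o} approximation).
\item[(c)] The integral in \eqref{entropy} is weakly upper semicontinuous in
$\mu$ (semicontinuity of the relative entropy, with the reference measure
$H\,d\theta/(2\pi h_0)$).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-BSZ}]
By (a),
$\log|\Phi_N(e^{i\theta})|^2=-2\operatorname{Re}\sum_{l\ge1}e^{-il\theta}\Tr U_N^l/l$.
Integrating against $H$ gives $\int H\log w_N\,\frac{d\theta}{2\pi}=-h_0E_N$. If
$E_N$ is bounded above, then \eqref{entropy} follows from (b) and (c). For the
converse, $\log t\le t$ gives
\[
h_0E_N+\int H\log w\,\frac{d\theta}{2\pi}
=\int H\log\frac w{w_N}\,\frac{d\theta}{2\pi}
\le\max_{\partial\D}H\int\frac{d\mu}{w_N}=\max_{\partial\D}H.\qedhere
\]
\end{proof}

Next we compute the traces. For $(i,j)\in\Z^k\times\Z^k$, with subscripts read
modulo $k$, put
\[
v_p:=j_p-i_p,\qquad u_p:=j_p-i_{p+1},\qquad\text{so that }\sum v_p=\sum u_p .
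\]
For $l\ne0$, let $D_{k,l}$ be the set of $(i,j)$ such that $\sum v_p=l$ and, for
all $p$,
\begin{equation}\label{signs}
v_p\ge0,\ u_p>0\quad\text{if }l>0,\qquad\qquad
v_p<0,\ u_p\le0\quad\text{if }l<0 .
\end{equation}
This set is empty when $k>|l|$. The total ascent along the cycle
$i_1,j_1,i_2,\dots,j_k,i_1$ is $|l|$, so any two entries of a tuple in $D_{k,l}$
differ by at most $|l|$.

\begin{lemma}\label{lem-trace}
For all $l,N\ge1$,
\[
\frac1l\Tr U_N^l=\sum_{k\ge1}\frac{(-1)^k}k
\sum_{D_{k,l}\cap[-1,N-1]^{2k}}\ \prod_{p=1}^k\alpha_{i_p}\overline{\alpha_{j_p}}.
\]
Replacing $D_{k,l}$ by $D_{k,-l}$ on the right gives the complex conjugate.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the diagonal matrix with $\Lambda_{rr}=\rho_0\cdots\rho_{r-1}$.
Since $\rho_s^2=1-\alpha_s\overline{\alpha_s}$, we have
\[
\Lambda U_N\Lambda^{-1}=T-W,\qquad T_{rs}:=1_{\{r=s+1\}},\qquad
W_{rs}:=\alpha_{r-1}\overline{\alpha_s}\,1_{\{r-1\le s\}}.
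\]
The matrix $Q:=z(1-zT)^{-1}$ has entries $Q_{sr}=z^{s-r+1}1_{\{s\ge r\}}$, and
$\det(1-zT)=1$. Hence $\det(1-zU_N)=\det(1+WQ)$. Taking logarithms for small $z$
gives
\[
\sum_{l\ge1}\frac{z^l}l\Tr U_N^l=\sum_{k\ge1}\frac{(-1)^k}k\Tr(WQ)^k .
\]
Here
\[
\Tr(WQ)^k=\sum_{i,j}\prod_{p=1}^kW_{i_p+1,\,j_p}Q_{j_p,\,i_{p+1}+1}
=\sum_{i,j}\prod_{p=1}^k\alpha_{i_p}\overline{\alpha_{j_p}}\,z^{u_p}\,
1_{\{v_p\ge0,\ u_p>0\}},
\]
with $-1\le i_p\le N-2$ and $0\le j_p\le N-1$. As $j_p>i_{p+1}$, these ranges
say just that all entries lie in $[-1,N-1]$. Comparing coefficients of $z^l$
proves the formula.

The relabeling $i'_p:=j_p$, $j'_p:=i_{p+1}$ conjugates the product and has
$v'_p=-u_p$, $u'_p=-v_{p+1}$. It thus maps $D_{k,l}$ bijectively onto
$D_{k,-l}$, which proves the last claim.
\end{proof}

\section{Proofs for the algebra part}\label{sec-alg}

For distinct nonzero $c_1,\dots,c_k$, consider the partial fraction expansion
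\[
\prod_{s=1}^k\frac1{1-zc_s}=\sum_{p=1}^k\frac{\gamma_p}{1-zc_p},
\qquad\gamma_p:=\prod_{s\ne p}\frac1{1-c_s/c_p}.
\]
Expand it at $z=0$, and also at $z=\infty$, where
$(1-zc)^{-1}=-\sum_{n<0}(zc)^n$. The coefficients of $z^l$ give
\begin{equation}\label{sigma}
\sigma_l(c):=\sum_{p=1}^k\gamma_pc_p^l=
\begin{cases}
\displaystyle\sum_{\text{all }v_p\ge0}c^v&l\ge0,\\[3ex]
\displaystyle(-1)^{k-1}\sum_{\text{all }v_p<0}c^v&l<0,
\end{cases}
\end{equation}
where $c^v:=\prod c_p^{v_p}$ and $v$ runs over integer vectors with
$\sum v_p=l$.

\begin{proof}[Proof of Theorem \ref{thm-formula}]
For $l\in\Z$, let $M_{k,l}$ be the double sum in \eqref{def-F} with $H(z)$
replaced by $z^l$. It factors as
\[
M_{k,l}=(-1)^{k-1}\sigma_l(a_1,\dots,a_k)\,\sigma_{-l}(1/b_1,\dots,1/b_k).
\]
By \eqref{sigma}, $M_{k,0}=(-1)^{k-1}$. For $l\ne0$, again by \eqref{sigma},
$M_{k,l}$ is the sum of $a^vb^u$ over all $(v,u)$ that satisfy \eqref{signs} and
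$\sum v_p=\sum u_p=l$. Thus the term $l=0$ contributes exactly $1/k$ to $F_k$,
and
\begin{equation}\label{GM}
G'_{2k}=\frac{(-1)^{k+1}}{kh_0}\sum_{0<|l|\le d}h_lM_{k,l}\in\widetilde A_{2k}.
\end{equation}

These pairs $(v,u)$ correspond bijectively to the tuples in $D_{k,l}$ with
$i_1=0$, through $i_s=\sum_{p<s}(v_p-u_p)$ and $j_s=i_s+v_s$. In $a^vb^u$ the
exponent of $x_s$ is $\sum_{p<s}v_p+\sum_{p\ge s}u_p=l+i_s$, and that of $y_s$
is larger by $v_s$. Hence $a^vb^u=R^lx^iy^j$, and
\begin{equation}\label{MD}
M_{k,l}\equiv\sum_{D_{k,l}\cap\{i_1=0\}}x^iy^j,\qquad
\langle M_{k,l}\rangle_N=\sum_{D_{k,l}\cap[0,N-1]^{2k}}\
\prod_{p=1}^k\alpha_{i_p}\overline{\alpha_{j_p}} .
\end{equation}
The last sum differs from the inner sum in Lemma \ref{lem-trace} only by the
tuples with an entry equal to $-1$. There are at most $(|l|+1)^{2k}$ of them,
and each contributes a term of modulus at most $1$. So \eqref{def-V}, Lemma
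\ref{lem-trace} and \eqref{GM} give
$\Tr V(U_N)=\sum_{k=1}^d\langle G'_{2k}\rangle_N+O(1)$.

Finally, multiply each monomial in \eqref{MD} by the power of $R$ that makes its
smallest exponent $0$. All its exponents then lie in $[0,d]$, and \eqref{GM}
becomes a polynomial $G_{2k}\equiv G'_{2k}$ of the required form. The sum
$\langle G'_{2k}\rangle_N=\langle G_{2k}\rangle_N$ differs from
$\sum_{n=0}^{N-1-d}[\phi_{2k}(G_{2k})]_n$ by at most $2d$ bounded terms.
\end{proof}

For completeness we verify Remark \ref{rem-unique}, which is not used elsewhere.
Let $P_k$ be the difference of two choices of $G_{2k}$, so that
$\sum_k\langle P_k\rangle_N$ is bounded for every $\alpha$. Let $\alpha$ consist
of widely separated copies of a finite block $\beta$. Boundedness forces
$\sum_k\langle P_k\rangle_\beta=0$, and this is a polynomial identity in the
$\beta_n$ and $\overline{\beta_n}$. Comparing coefficients, we see that the
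coefficients of $P_k$ add up to zero over each class of monomials related by the
permutations and by powers of $R$. Hence the average of $P_k$ over the
permutations is $\equiv0$.

\section{Proofs for the sum rules part}\label{sec-sum}

Write $\Delta:=S-1$. For finitely supported sequences on $\Z$ we have
\begin{equation}\label{parts}
\sum_n(\Delta f)_n\,g_n=-\sum_n(Sf)_n(\Delta g)_n,\qquad
\Delta(fg)=(\Delta f)\,Sg+f\,\Delta g .
\end{equation}
Theorem \ref{thm-gem} rests on two lemmas. The second is a discrete form of the
inequality of Gagliardo \cite{Gag} and Nirenberg \cite{Nir}, and we include its
standard proof.

\begin{lemma}\label{lem-order}
Let $H(e^{i\theta})=(1-\cos\theta)^m$ and $1\le k\le m$. Then $F_k$ vanishes to
order at least $2m+2-2k$ at the point $(1,\dots,1)$.
\end{lemma}

\begin{lemma}\label{lem-GN}
Let $p_j:=(2m+2)/(j+1)$. For finitely supported $\beta$ and $0\le j\le m$,
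\[
\|\Delta^j\beta\|_{p_j}\le C_m\max\bigl(\|\beta\|_{2m+2},\|\Delta^m\beta\|_2\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-gem}]
Rotating $\mu$ by $-\theta_1$ replaces $\alpha_n$ by
$e^{i(n+1)\theta_1}\alpha_n$, so we may assume $\theta_1=0$. We apply Corollary
\ref{cor} with $d=m$. The double series there is at most
$\sum_n|\alpha_n|^{2m+2}/(1-|\alpha_n|^2)$, which is finite because
$\alpha\in l^{2m+2}$ and $\sup_{n\ge0}|\alpha_n|<1$. It remains to bound
$\langle F_k\rangle_N$ for $1\le k\le m$.

Truncation creates at most $2m$ new nonzero entries in $\Delta^m\alpha$, each of
modulus at most $2^m$. So $\|\alpha^N\|_{2m+2}$ and $\|\Delta^m\alpha^N\|_2$ are
bounded in $N$, and Lemma \ref{lem-GN} gives
\begin{equation}\label{bounded}
\sup_N\|\Delta^j\alpha^N\|_{p_j}<\infty,\qquad0\le j\le m .
\end{equation}

Put $r:=2m+2-2k$, and note that $r\le2m$. Multiply $F_k$ by a power of $R$ to
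make it a polynomial, and expand it at $(1,\dots,1)$. By Lemma \ref{lem-order},
the result is a linear combination of terms, each of which is a monomial times
exactly $r$ factors of the form $x_s-1$ or $y_s-1$. Under $\phi_{2k}$ these
factors act as differences. Hence $\langle F_k\rangle_N$ is a linear
combination, independent of $N$, of sums
\begin{equation}\label{term}
\sum_{n\in\Z}\prod_{s=1}^{2k}(\Delta^{r_s}f_s)_n,\qquad r_1+\dots+r_{2k}=r,
\end{equation}
where each $f_s$ is a translate of $\alpha^N$ or of its conjugate.

We may assume that every $r_s\le m$. Indeed, if some $r_s>m$, use \eqref{parts}
to move $r_s-m$ differences from that factor onto the others. This produces sums
of the form \eqref{term} in which one factor carries $m$ differences and the
others carry $r-m\le m$ in total.

Since $\sum_s1/p_{r_s}=(r+2k)/(2m+2)=1$, H\"older's inequality now bounds the
modulus of \eqref{term} by $\prod_s\|\Delta^{r_s}\alpha^N\|_{p_{r_s}}$. By
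\eqref{bounded}, this is bounded in $N$.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem-order}]
Restrict \eqref{def-F} to a line $(x,y)=(1,\dots,1)+\varepsilon\xi$ with
$\xi\in\mathbb C^{2k}$. Since $H(z)=(-2z)^{-m}(z-1)^{2m}$, every numerator is
$O(\varepsilon^{2m})$. Every denominator has $2k-2$ factors, each equal up to
sign to a nonconstant Laurent monomial minus $1$. If $\xi$ avoids finitely many
hyperplanes, each of these factors has a simple zero at $\varepsilon=0$, and so
$F_k=O(\varepsilon^{2m+2-2k})$ on the line. By Theorem \ref{thm-formula}, $F_k$
is analytic at $(1,\dots,1)$. Its homogeneous Taylor terms of degree less than
$2m+2-2k$ vanish on a dense set of $\xi$, hence identically.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-GN}]
Assume $\beta\ne0$, so that all $X_j:=\|\Delta^j\beta\|_{p_j}$ are positive. Fix
$0<j<m$, and put $p:=p_j\in(2,m+1]$, $f:=\Delta^{j-1}\beta$ and $g:=\Delta f$.
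The derivative of $z\mapsto\bar z|z|^{p-2}$ has norm $(p-1)|z|^{p-2}$. So
\eqref{parts} gives
\begin{align*}
X_j^p=-\sum(Sf)\,\Delta(\bar g|g|^{p-2})
&\le m\sum|Sf|\,\bigl(|g|^{p-2}+|Sg|^{p-2}\bigr)\,|\Delta g|\\
&\le2m\,X_{j-1}X_j^{p-2}X_{j+1},
\end{align*}
by H\"older's inequality and $1/p_{j-1}+1/p_{j+1}=2/p$. Thus
$X_j^2\le2mX_{j-1}X_{j+1}$. This says that the sequence $(2m)^{j^2/2}X_j$ is
log-convex, so it is largest at $j=0$ or at $j=m$.
\end{proof}

\begin{remark}
As in \cite{Yan}, Corollary \ref{cor} also yields the theorem of Golinskii and
Zlato\v{s} \cite{GZ}. If $\alpha\in l^4$, the double series converges, and
$\langle F_k\rangle_N$ is bounded for $k\ge2$ by H\"older's inequality. Moreover
$F_1\equiv H(y_1)/h_0$, so
$2^dh_0\langle F_1\rangle_N=\|\prod_j(S-e^{-i\theta_j})^{m_j}\alpha^N\|_2^2$.
Hence \eqref{entropy} is then equivalent to
$\prod_j(S-e^{-i\theta_j})^{m_j}\alpha\in l^2$.
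\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BSZ} J. Breuer, B. Simon and O. Zeitouni, Large deviations and the
Lukic conjecture, \emph{Duke Math. J.} 167 (2018), 2857--2902.

\bibitem{DK} S. Denisov and S. Kupin, Asymptotics of the orthogonal polynomials
for the Szeg\H{o} class with a polynomial weight, \emph{J. Approx. Theory} 139
(2006), 8--28.

\bibitem{Gag} E. Gagliardo, Propriet\`a di alcune classi di funzioni in pi\`u
variabili, \emph{Ricerche Mat.} 7 (1958), 102--137.

\bibitem{GNR} F. Gamboa, J. Nagel and A. Rouault, Sum rules via large
deviations, \emph{J. Funct. Anal.} 270 (2016), 509--559.

\bibitem{GZ} L. Golinskii and A. Zlato\v{s}, Coefficients of orthogonal
polynomials on the unit circle and higher-order Szeg\H{o} theorems,
\emph{Constr. Approx.} 26 (2007), 361--382.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Visan, Microscopic
conservation laws for integrable lattice models, arXiv:2012.04782.

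\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan and L. Wu, Continuum limit for the
Ablowitz--Ladik system, arXiv:2206.02720.

\bibitem{KS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their
applications to spectral theory, \emph{Ann. of Math.} 158 (2003), 253--321.

\bibitem{LC1} M. Lukic, On a conjecture for higher-order Szeg\H{o} theorems,
\emph{Constr. Approx.} 38 (2013), 161--169.

\bibitem{LC2} M. Lukic, On higher-order Szeg\H{o} theorems with a single
critical point of arbitrary order, \emph{Constr. Approx.} 44 (2016), 283--296.

\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations,
\emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{Piao1} D. Piao, A complete proof of the Simon--Lukic conjecture for
higher-order Szeg\H{o} theorems, arXiv:2601.12332.

\bibitem{Piao2} D. Piao, Necessary conditions for single-critical-point
higher-order Szeg\H{o} sum rules in OPUC, arXiv:2605.06722.

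\bibitem{OPUC1} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle,
Part 1: Classical Theory}, AMS Colloquium Publications 54.1, 2005.

\bibitem{SZ} B. Simon and A. Zlato\v{s}, Higher-order Szeg\H{o} theorems with
two singular points, \emph{J. Approx. Theory} 134 (2005), 114--129.

\bibitem{Yan} J. Yan, An algebra model for the higher-order sum rules,
\emph{Constr. Approx.} 48 (2018), 453--471; arXiv:1706.07925. Theorems
\ref{thm-formula} and \ref{thm-gem} above are Theorems 2 and 4 of the June 2017
preprint.

\bibitem{Yan26} J. Yan, A mixed-resonance counterexample to the Lukic
conjecture, arXiv:2607.26419.

\end{thebibliography}
}

\end{document}
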